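# Integral cocycles for the motivic Chern classes of all weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov and Kislinskyi constructed cocycles for the second motivic Chern class of a split simple simply connected group, and asked for higher weight analogs in Milnor K-theory. We give one closed formula for every split reductive group, every weight, and every integral Weyl-invariant polynomial $P$. Its coefficients are integers, with functions taken up to sign. In Milnor K-theory with signs retained, it gives a cocycle for $2P$. The factor $2$ cannot be removed in general, as we show for $\mathrm{Spin}_{11}$ in weight $16$.

## 1. Summary

Let $G$ be a connected split reductive group over $\mathbb Q$, with split maximal torus $T$, character lattice $X$ and Weyl group $W$. Restriction to $T$ gives an isomorphism
$$H^{2n}(BG_\bullet,\mathbb Q(n))=(S^nX)^W\otimes\mathbb Q. \tag{1}$$
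Denote by $c_P$ the class corresponding to $P$.

The main theorem of [GK] provides a cocycle for $c_P$ when $n=2$, $G$ is simple and simply connected, and $P$ generates $(S^2X)^W$. The point is to reach the generator: representations of $E_8$ give only multiples of $60\,c_P$. The last section of [GK] poses the problem of constructing the classes in $H^n(BG_\bullet,K_n^M)$, $n>2$, for groups other than $SL_m$.

We construct a cocycle $C_P$ for every $P$ in the lattice $(S^nX)^W$. It is assembled from the varieties
$$\{\,g_1\lambda(t_1)g_2\cdots\lambda(t_{p-1})g_p\ \text{ lies in a given Bruhat cell}\,\},$$
where $\lambda$ is a fixed cocharacter. The coefficients are computed from $P$ by divided differences. Taking norms solves the problem in Milnor K-theory, up to a factor $2$ which is optimal.

## 2. Introduction and main results

**1. Earlier work.** For general linear groups, explicit classes in Milnor K-theory are due to Goncharov [G93]. Polylogarithmic refinements appear in [G93], [GR], [KRS]. For other groups, Brylinski and Deligne [BD] classified the weight two classes. Safronov [Sa] computed the $K_3$-cohomology of $G$ when its derived group is simply connected.

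Invariant algebraic cycles in representations realize $t(G)P$, where $t(G)$ is Grothendieck's torsion index; one has $t(E_8)=2880$ [T]. They do not realize $P$ in general, for example for the Euler class of $\mathrm{Spin}_8$ [Ka].

**2. K-cohomology.** Put $\overline K_*(F)=K^M_*(F)/\{-1\}K^M_{*-1}(F)$. Thus $\overline K_2(F)$ is the exterior square of $F^\times$ modulo the Steinberg relations. Both $K^M_*$ and $\overline K_*$ are cycle modules [R].

For a cycle module $M$, the unramified elements of $M_n$ form a homotopy invariant sheaf with transfers, whose cohomology is computed by the Gersten complex [R], [Dé]. The motive of $BT_\bullet$ is that of a product of copies of $\mathbb P^\infty$, and the rational motive of $BG_\bullet$ is its $W$-invariant summand; see [SVW]. This gives (1), as well as
$$H^i(BT_\bullet,M_n)=S^iX\otimes M_{n-i}(\mathbb Q),\qquad H^i(BG_\bullet,M_n\otimes\mathbb Q)=(S^iX)^W\otimes M_{n-i}(\mathbb Q)\otimes\mathbb Q. \tag{2}$$
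Here $\chi\in X$ corresponds to the $1$-cocycle $[\chi]$ given by the function $\chi$ on $T$.

**3. The weight $n$ complex.** All fields have characteristic zero. For a field $L$, let $\Lambda(L)$ be the exterior algebra of $L^\times/\{\pm1\}$. A discrete valuation $v$ has a residue map, given for units $u_i$ by
$$\operatorname{res}_v(f\wedge u_2\wedge\dots\wedge u_m)=v(f)\,\bar u_2\wedge\dots\wedge\bar u_m .$$

Let $\mathcal Z(F)$ be generated by symbols $[L,a]$, additive in $a\in\Lambda(L)$, where $L/F$ is finitely generated. We impose two relations.

- **(Z1)** $[L',a]=[L':L]\cdot[L,a]$ for every finite $F$-embedding $L\to L'$.
- **(Z2)** $[L,f_1\wedge\dots\wedge f_m]=0$ if all the $f_i$, with at most one exception, lie in a subfield $L_0\supset F$ over which $L$ is not algebraic.

For a variety $S$ over a field $k$, set $\mathcal Z(S)=\bigoplus_{s\in S}\mathcal Z(k(s))$ and
$$\partial[L,a]=\sum_v[k(v),\operatorname{res}_va]. \tag{3}$$
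The sum is over the divisorial valuations of $L/k$ which have a centre on $S$. Each term is placed at that centre. If $Y$ is a variety over $S$, then $[Y,a]$ means the sum over its generic points.

For smooth $S$ and $a\in\Lambda^m(L)$, the symbol $[L,a]$ has *weight* $n=m+\dim S-\operatorname{trdeg}_kL$ and *degree* $2n-m$. In Section 4 we show that the weight $n$ part is a complex $\mathcal Z(S;n)$, and that there are maps of complexes
$$\text{Bloch's cycle complex}\ \xrightarrow{\ \mathrm{cl}\ }\ \mathcal Z(S;n)\ \xrightarrow{\ \mathrm{Nm}\ }\ (\text{Gersten complex of }\overline K_n)[-n]. \tag{4}$$
The map $\mathrm{Nm}$ takes the norm of $a$ if $L/k(s)$ is finite, and is zero otherwise.

This is an integral version of a complex of Bolbachan [Bo], related to Goncharov's Chow polylogarithms. For us it replaces the Gersten resolution of the Bloch complex used in [GK].

**4. Cochains on $BG_\bullet$.** Let $\pi_i$ be the face maps of $BG_\bullet$, where $BG_p=G^p$. Put
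$$\mathcal Z(BG_\bullet;n)=\prod_p\mathcal Z(G^p;n)[-p],\qquad \mathbf d=\sum_i(-1)^i\pi_i^*+(-1)^p\partial .$$
Tensoring each factor with $\mathbb Q$ defines $\mathcal Z_{\mathbb Q}(BG_\bullet;n)$.

The sum over all weights is a differential graded ring $A$. For $c\in\mathcal Z(G^p)$ of exterior degree $m$ and $c'\in\mathcal Z(G^q)$, the product is $cc'=(-1)^{mq}\,c\times c'$. All tensor products and commutators below obey the Koszul sign rule.

**5. The Koszul complex.** Choose a basis $\chi_1,\dots,\chi_r$ of $X$. Let $V=S(X)\otimes\bigwedge X$, with generators $\chi_i$ of degree $2$ and $\theta_i$ of degree $1$, all of weight $1$. A cocharacter $\gamma$ acts on $\bigwedge X$ by the contraction $\iota_\gamma$. Put $\iota_i=\partial/\partial\theta_i$ and $\kappa=\sum\chi_i\iota_i$. Let $\varepsilon$ be the projection of $V$ onto $\mathbb Z\cdot1$.

Given a monomial $x\ne1$, let $i$ be the least index occurring in it. Set $\eta(x)=0$ if $\theta_i$ occurs in $x$, and $\eta(x)=\theta_ix/\chi_i$ otherwise. Set $\eta(1)=0$. This is the usual contraction of the Koszul complex:
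$$\kappa\eta+\eta\kappa=1-\varepsilon. \tag{5}$$

For a simple root $\alpha$, let $\mathfrak d_\alpha f=(f-s_\alpha f)/\alpha$. The product of these operators along a reduced word for $w$ depends only on $w$, and is denoted $\mathfrak d_w$. The product along a non-reduced word is zero [De]. Put
$$D_w=\mathfrak d_w\otimes w\in\operatorname{End}V .$$

For a field $L$, define a homomorphism $E$ from $T(L)$ to the even units of $\Lambda(L)\otimes\operatorname{End}V$ by
$$E(\gamma(z))=1+z\otimes\iota_\gamma .$$
It is well defined because $z\wedge z=0$ and $\iota_\gamma^2=0$. It is trivial on elements of order two in $T$, which we call *signs*.

**6. The cocycle.** Fix a pinning, with unipotent subgroups $U,U^-$ and standard lifts $\bar w$. The Bruhat cell $\mathcal B_w=U^-\bar wTU$ has codimension $\ell(w)$. For $g\in\mathcal B_w$, define $h(g)\in T$ by $g\in U^-\bar w\,h(g)\,U$.

Fix a cocharacter $\lambda$ which is positive on all positive roots. For $p\ge1$, define $\mu:G^p\times\mathbb G_m^{p-1}\to G$ and $\sigma$ by
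$$\mu=g_1\lambda(t_1)g_2\cdots\lambda(t_{p-1})g_p,\qquad \sigma=(1-t_{p-1})\wedge\dots\wedge(1-t_1).$$
Put $Y_w=\mu^{-1}(\mathcal B_w)$ and
$$\Phi_p=\sum_{w\in W}\big[\,Y_w,\ \sigma\cdot D_w\,E(h(\mu))\,\big]\in\mathcal Z(G^p)\otimes\operatorname{End}V. \tag{6}$$

Let $\mathbf 1=[G,1]\otimes\mathrm{id}$, a cochain on $G^1$, and let $\tau=\sum_p\Phi_p-\mathbf 1$. This is an operator on $A\otimes V$ of total degree $1$ and total weight $0$. Its terms with $w=1$ and no contraction vanish: they cancel for $p=1$, and (Z2) applies for $p>1$. So $\tau$ strictly lowers the weight in $V$.

For $P\in(S^nX)^W$, $n\geq 1$, define
$$C_P=\sum_{j=1}^n(-1)^{n-j}\,\varepsilon\,(\tau\eta)^jP\ \in\ \mathcal Z(BG_\bullet;n). \tag{7}$$

**Theorem 2.1.** *Let $G$ be any connected split reductive group over $\mathbb Q$, and let $P\in(S^nX)^W$.*

1. *$C_P$ is a cocycle of degree $2n$.*
2. *The class of $\mathrm{Nm}\,C_P$ in $H^n(BG_\bullet,\overline K_n)$ restricts to $P$ on $BT_\bullet$.*
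3. *The map $\mathrm{cl}:H^{2n}(BG_\bullet,\mathbb Q(n))\to H^{2n}\big(\mathcal Z_{\mathbb Q}(BG_\bullet;n)\big)$ is an isomorphism and takes $c_P$ to $[C_P]$. The classes represented by integral cocycles form exactly the lattice $(S^nX)^W$.*

The cocycle $\mathrm{Nm}\,C_P$ has $n$ components. The $p$-th consists of elements of $\overline K_p$ at points of codimension $n-p$ in $G^p$. If $\eta P=\sum P_i\theta_i$, the first component is
$$(-1)^{n-1}\sum_{\ell(w)=n-1}\Big(\mathcal B_w,\ \prod_i\chi_i(h)^{\mathfrak d_wP_i}\Big). \tag{8}$$
It is the weight $n$ counterpart of the component $C^{(3)}$ of [GK].

**7. Restoring the signs.** Since $2\{-1\}=0$, doubling is a morphism of cycle modules $\overline K_*\to K_*^M$.

**Theorem 2.2.**

1. *For all $G$ and $P$, the cocycle $2\,\mathrm{Nm}\,C_P$ defines a class in $H^n(BG_\bullet,K_n^M)$ restricting to $2P$.*
2. *Let $G$ be the split group $\mathrm{Spin}_{11}$, and let $P=\prod\frac12(x_1\pm x_2\pm x_3\pm x_4\pm x_5)$, a product of $16$ spin weights. Then $P\in(S^{16}X)^W$, but no class in $H^{16}(BG_\bullet,K^M_{16})$ or in $H^{32}(BG_\bullet,\mathbb Z(16))$ restricts to $P$.*

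That this polynomial does not come from integral Betti cohomology is known from work of Feshbach [F] and Benson–Wood [BW]. Part 2 shows that Milnor K-theory over $\mathbb Q$ already detects the failure.

**8. Sources of the method.** The use of exterior powers of $X$ on Bruhat cells comes from [EKLV] and [BD]. Using a flow as a homotopy to a cell complex is an idea from Morse theory, as in Harvey–Lawson [HL]. Formula (7) is an instance of homological perturbation. The main step here is Proposition 5.4, which says that $\tau$ satisfies the Maurer–Cartan equation exactly, over $\mathbb Z$.

## 3. The simplest example: weight two

Let $G$ be semisimple and simply connected. Take the fundamental weights $\omega_i$ as the basis of $X$. Let $\Delta_i$ be the regular function on $G$ equal to $\omega_i(h)$ on $\mathcal B_1$.

For $P=\sum_{i\le j}q_{ij}\omega_i\omega_j$, we have $\eta P=\sum q_{ij}\omega_j\theta_i$. The component of $\mathrm{Nm}\,C_P$ on $G$ is $-\sum q_{ij}(\mathcal B_{s_j},\omega_i(h))$. The one on $G^2$ is
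$$-\sum_{i\le j}q_{ij}\Big(\{\Delta_j(g_1),\Delta_i(g_2)\}+\sum_{\Delta_j(g_1\lambda(t)g_2)=0}\mathrm{Nm}\,\big\{1-t,\ \omega_i(h(g_1\lambda(t)g_2))\big\}\Big). \tag{9}$$

Take $G=SL_2$, $P=\omega^2$ and $\lambda(t)=\operatorname{diag}(t,t^{-1})$. Write $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, and use the subscript $12$ for $g_1g_2$. The equation for $t$ is $a_1a_2t^2+b_1c_2=0$. At its roots $\omega(h)=c_2/(a_1t)$, and the norm of $1-t$ is $a_{12}/(a_1a_2)$. So (9) becomes
$$\{a_1a_2/a_{12},\,c_2\}+\{a_{12},a_1\}.$$
Its only nonzero residues are $c_1$, $c_2$, $c_{12}^{-1}$, on the divisors $a_1=0$, $a_2=0$, $a_{12}=0$ respectively. They cancel the simplicial coboundary of $-(\{a=0\},c)$.

## 4. The complex $\mathcal Z$

In this section $\dim$ of a field means its transcendence degree over $k$.

**Lemma 4.1.** *Let $v$ occur in (3), and let $c\ge2$. Let $k_0\subset k(v)$ contain the residue field of the centre of $v$ on $S$, with $\dim k_0\le\dim L-c$. Suppose that, in the completion of $L$, all entries of $a$ lie in a group generated by $c$ elements and by units with residues in $k_0$. Then $[k(v),\operatorname{res}_va]=0$.*

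*Proof.* If $v$ vanishes on this group, the residue is zero. Otherwise its subgroup of units is generated by the given units and $c-1$ further elements. Let $z_1,\dots,z_{c-1}$ be the residues of the latter.

Then $\operatorname{res}_va$ is a sum of wedges of the $z_i$ and elements of $k_0^\times$. In a nonzero wedge, all entries but at most one lie in $k_0(z_2,\dots,z_{c-1})$. This field has dimension at most $\dim L-2<\dim k(v)$. Apply (Z2). ∎

**Lemma 4.2.** *The sum (3) is finite and defines a differential on $\mathcal Z(S)$. It commutes with smooth pull-backs and satisfies the Leibniz rule for external products. The maps (4) exist and are compatible with these operations.*

*Proof.* By resolution of singularities, $L$ has a smooth model $Y$, proper over $S$, on which the entries of $a$ are invertible off a simple normal crossing divisor. Every $v$ in (3) has a centre on $Y$. If that centre has codimension $c\ge2$, Lemma 4.1 applies. Hence
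$$\partial[L,a]=\sum_{D\subset Y}[D,\operatorname{res}_Da], \tag{10}$$
a finite sum over divisors.

Relation (Z1) is respected, by the formula $\sum e_if_i=[L':L]$ for the extensions of a valuation.

For (Z2), write $a=f\wedge b$, where $b\in\Lambda(L_0)$ and $\operatorname{trdeg}(L/L_0)=1$. The valuations trivial on $L_0$ contribute $\deg(\operatorname{div}f)\cdot[L_0,b]=0$. For any other valuation, apply Lemma 4.1 with $c=2$ to $f$, a uniformizer of $L_0$, and the residue field of $L_0$.

Locally on $D$, the element $\operatorname{res}_Da$ involves only units and equations of the other components. So (10) also holds on $D$. The two iterated residues along $D\cap D'$ are opposite, whence $\partial^2=0$. Normal crossing models are preserved by smooth base change, extension of $k$, and products. Thus (10) gives the stated compatibilities of $\partial$.

The map $\mathrm{Nm}$ is the push-forward of Gersten complexes along $Y\to S$. It commutes with differentials by [R, Proposition 4.6].

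For an irreducible admissible cycle $Z\subset S\times(\mathbb P^1-\{1\})^m$, put $\mathrm{cl}(Z)=[Z,z_1\wedge\dots\wedge z_m]$. Degenerate cycles go to zero by (Z2). A valuation at which some $z_i$ reduces to $1$ has zero residue. Any other valuation in (3) has a centre on $Z$, of some codimension $c$, and at most $c$ of the $z_i$ are non-units there. By Lemma 4.1, only $c=1$ contributes. By (Z1), these contributions add up to the cubical boundary of $Z$.

Both maps commute with base change and products, since cycles and norms do. ∎

**Lemma 4.3.** *For each $d\ge0$, the groups $M^d_n(F)=H^{n-d}(\mathcal Z(F;n))\otimes\mathbb Q$ form a cycle module over $\mathbb Q$, which vanishes for $n<0$. The map $\mathrm{Nm}$ identifies $M^0$ with $K^M_*\otimes\mathbb Q$.*

*Proof.* The vanishing follows from (Z2).

By the Nesterenko–Suslin–Totaro theorem, $K^M_n(F)=CH^n(F,n)$, compatibly with products and norms. The map $\mathrm{cl}$ from this group to $H^n(\mathcal Z(F;n))$ is onto, since every generator with $L/F$ finite comes from a zero-cycle. Its composite with $\mathrm{Nm}$ is the projection to $\overline K_n(F)$. This identifies $M^0$ and makes each $M^d$ a $K^M_*$-module.

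Restriction is base change. Corestriction regards $L$ as an extension of the smaller field. The residue $\partial_w$ at a divisorial valuation $w$ of $F$ is the part of (3) coming from the valuations above $w$.

We check the axioms of [R, §§1–2]. Rost's differential is induced by the part of $\partial$ which raises codimension by one. So (FD) and (C) follow from Lemma 4.2. Rules R1, R2, R3b and R3e hold on generators. Rules R3c and R3d concern a valuation of $F'$ trivial on a subfield $F$, with uniformizer $\varpi$. They are the Leibniz rule over $F$ for multiplication by $[F',1]$ and $[F',\varpi]$.

Rule R3a concerns an extension $(F',w')$ of $(F,w)$ with ramification index $e$. It says that residue commutes with restriction up to the factor $e$. Lifting a transcendence basis of $k(w')/k(w)$ factors the extension into a Gauss extension and a finite one. The first is a smooth pull-back.

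For a finite extension, fix a valuation $v$ of $L$ above $w$. The local factors of $\widehat{\mathcal O}_v\otimes_{\widehat{\mathcal O}_w}\widehat{\mathcal O}_{w'}$ correspond to the field factors $k'$ of $k(v)\otimes_{k(w)}k(w')$. They have ranks $e\,[k':k(v)]$ over $\widehat{\mathcal O}_v$. Hence the valuations $v'$ of $L\otimes_FF'$ belonging to a given $k'$ satisfy
$$\sum_{v'}e(v'/v)\,[k(v'):k']=e.$$
Together with (Z1), this is R3a. ∎

## 5. The residues of $\Phi_p$

**1. Divided differences.** We have
$$\iota_\gamma D_w=D_w\iota_{w^{-1}\gamma},\qquad[\kappa,\iota_\gamma]=0. \tag{11}$$

**Lemma 5.1.** *One has $[D_u,\kappa]=\sum D_{us_\beta}\iota_{\beta^\vee}$, summed over the positive roots $\beta$ with $\ell(us_\beta)=\ell(u)-1$.*

*Proof.* For a simple root $\alpha$, the rule $\mathfrak d_\alpha(\chi f)=\langle\chi,\alpha^\vee\rangle f+s_\alpha(\chi)\,\mathfrak d_\alpha f$ gives
$$[D_{s_\alpha},\kappa]=1\otimes s_\alpha\iota_{\alpha^\vee}=\iota_{\alpha^\vee}.$$
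Expand $[D_u,\kappa]$ along a reduced word, and move each contraction to the right by (11). Only the deletions which leave a reduced word survive. They correspond to the stated roots $\beta$. ∎

**2. Products of Bruhat cells.** Put $U_u=U\cap uU^-u^{-1}$. Denote the root subgroups by $x_\beta(z)$.

**Lemma 5.2.** *Let $g=n_0\bar u_0\cdots n_b\bar u_b$ with $n_j\in U_{u_j}(L)$, and suppose that $g\in\mathcal B_w$. Then $e=\sum\ell(u_j)-\ell(w)$ is nonnegative. Up to a sign, $h(g)$ is a product of at most $e$ elements $\gamma(z)$, with $\gamma$ a cocharacter and $z\in L^\times$. If $e=0$, then $w=u_0\cdots u_b$.*

*Proof.* Write $g$ as a product of $\sum\ell(u_j)$ factors $x_\alpha(z)\bar s_\alpha$, with $\alpha$ simple. Multiplying an element of $U^-\bar w'h'U$ on the right by such a factor gives an element of $U^-\bar w'h'x_\alpha(z')\bar s_\alpha U$, for some $z'$.

If $z'=0$ or $w'\alpha<0$, the pair $(w',h')$ becomes $(w's_\alpha,s_\alpha(h'))$, up to a sign. Otherwise the identity
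$$x_\alpha(z')\bar s_\alpha=x_{-\alpha}(1/z')\,\alpha^\vee(z')\,x_\alpha(-1/z')$$
shows that it becomes $(w',h'\alpha^\vee(z'))$. At least $\ell(w)$ steps are of the first kind, so at most $e$ are of the second. ∎

**3. Coordinates at $t=\infty$.** Fix $u_0,\dots,u_b\in W$. Take variables
$$y_j\in U^-\cap u_jU^-u_j^{-1},\qquad n_j\in U_{u_j},\qquad h_j\in T,\qquad x_j\in U,$$
and $\zeta=(\zeta_1,\dots,\zeta_b)\in\mathbb A^b$. With $\lambda_j=\lambda(1/\zeta_j)$, set
$$m_j=(\lambda_j^{-1}x_{j-1}^{-1}\lambda_j)\ y_jn_j\bar u_jh_j\ (\lambda_{j+1}y_{j+1}^{-1}\lambda_{j+1}^{-1})\ x_j .$$
Omit the first bracket for $j=0$ and the second for $j=b$.

**Lemma 5.3.** *These formulas define a morphism $(m_0,\dots,m_b,\zeta)$ to $G^{b+1}\times\mathbb A^b$, étale along $\zeta=0$. On $\zeta=0$ it is an open immersion, which identifies $\{n_0=\dots=n_b=1\}$ with $\prod\mathcal B_{u_j}$. Moreover,*
$$m_0\lambda_1m_1\cdots\lambda_bm_b=y_0\,(n_0\bar u_0h_0)\,\lambda_1\,(n_1\bar u_1h_1)\cdots\lambda_b\,(n_b\bar u_bh_b)\,x_b. \tag{12}$$

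*Proof.* By the choice of $\lambda$, the brackets are regular in $\zeta$ and equal $1$ at $\zeta=0$. There the map is the product of the standard charts $\bar u_jU^-TU$. Since it preserves $\zeta$, it is étale along this fibre. The product in (12) telescopes. ∎

**4. The Maurer–Cartan equation.** To compute the restriction to $T$, we work on a slightly larger simplicial scheme. Let $\mathcal C$ be the category with objects $0,1$ and
$$\operatorname{Mor}(0,0)=\operatorname{Mor}(0,1)=G,\qquad\operatorname{Mor}(1,1)=T,\qquad\operatorname{Mor}(1,0)=\varnothing ,$$
composition being multiplication. Its nerve $B\mathcal C_\bullet$ contains $BG_\bullet$ and $BT_\bullet$. Its components are products $S=G^j\times T^{p-j}$, and its face maps are smooth.

On such a component, consider any consecutive subproduct of $\mu$ which begins and ends with a factor $g_i$, with some of the $t_i$ set to $1$. It is either a smooth map to $G$, or takes values in $T\subset\mathcal B_1$. In both cases it is *transversal to all Bruhat cells*. The definitions of $A$, $\Phi_p$, $\tau$ and $C_P$ therefore extend to $B\mathcal C_\bullet$.

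**Proposition 5.4.** *On $B\mathcal C_\bullet$, one has in $A\otimes\operatorname{End}V$*
$$(-1)^p\partial\Phi_p=-\sum_{i=1}^{p-1}(-1)^i\pi_i^*\Phi_{p-1}-\sum_{i=1}^{p-1}\Phi_i\Phi_{p-i}-[\kappa,\Phi_p]. \tag{13}$$
*Consequently $(\mathbf d+\kappa+\tau)^2=0$.*

*Proof.* Let $v$ be a divisorial valuation of a component of $Y_w$, with a centre on $S$. Let $k_0$ be the residue field of its centre on $S\times(\mathbb P^1)^{p-1}$. If some $t_i$ reduces to $0$, then $1-t_i$ reduces to $1$ and the residue vanishes. Assume that this does not happen.

*Step 1. Only three kinds of valuations contribute.* Suppose that $a$ of the $t_i$ reduce to $1$, and $b$ reduce to $\infty$. Cut $\mu$ at the latter:
$$\mu=m_0\lambda_1m_1\cdots\lambda_bm_b .$$
Each $m_j$ is integral at $v$. Let its reduction lie in $\mathcal B_{u_j}$, and put
$$e=\sum\ell(u_j)-\ell(w),\qquad c=a+b+e .$$
By transversality, these conditions define a smooth stratum of $S\times(\mathbb P^1)^{p-1}$ of dimension $\dim Y_w-c$. Hence $\dim k_0\le\dim Y_w-c$.

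By Hensel's lemma, the coordinates of Lemma 5.3 exist over the completed valuation ring. The elements $h_j$ are integral, with reductions in $T(k_0)$. Move all torus factors in (12) to the right, and apply Lemma 5.2. We get $e\ge0$. Moreover, up to a sign, $h(\mu)$ is a product of $W$-conjugates of the $h_j$ and $\lambda_j$, and of at most $e$ elements $\gamma(z)$.

So all entries of the symbol in (6) lie in the group generated by units with residues in $k_0$ and at most $c$ further elements. These are the $a$ functions $1-t_i$ with $t_i\to1$, the $b$ functions $t_i\to\infty$, and the elements $z$.

If $c=0$, the residue is zero. If $\dim k_0\le\dim Y_w-2$, it is zero by Lemma 4.1, applied with $\max(c,2)$. It remains to treat the case when $c=1$ and the centre is a generic point of its stratum.

There are three types of such strata. We shall see that the closure of $Y_w$ is smooth along each of them and contains it as a divisor. So each component of such a stratum gives exactly one valuation.

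*Step 2. The case $a=1$.* Here $u_0=w$. The stratum is the smooth divisor $t_i=1$ in $Y_w$, with uniformizer $1-t_i$. This factor is preceded by $p-1-i$ others in $\sigma$. Summing over $w$, the residue is $(-1)^{p-1-i}\pi_i^*\Phi_{p-1}$. This gives the first sum in (13).

*Step 3. The case $b=1$.* Let $t_i\to\infty$. By Lemma 5.2, $w=u_0u_1$, with lengths adding. For any such factorization, multiplication $U_{u_0}\times\bar u_0U_{u_1}\bar u_0^{-1}\to U_w$ is an isomorphism of varieties. Also, $U_w\bar w\cap\mathcal B_w=\{\bar w\}$.

Hence, by (12), $\mu\in\mathcal B_w$ if and only if $n_0=n_1=1$. By transversality, the map $(n_0,n_1,1/t_i)$ is smooth along the stratum. So the closure of $Y_w$ is smooth there, with uniformizer $1/t_i$. On it, (11) and (12) give
$$D_wE(h(\mu))=D_{u_0}E(h_0)\cdot E(\lambda(t_i))\cdot D_{u_1}E(h_1).$$

In computing the residue we may replace $1-t_i$ by $t_i$. Since $t_i\wedge t_i=0$, the factor $E(\lambda(t_i))$ drops out. Taking the residue produces the sign $-(-1)^{p-1-i}$. Interchanging the two remaining parts of $\sigma$ produces $(-1)^{(p-1-i)(i-1)}$.

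After multiplication by $(-1)^p$ and summation over $u_0,u_1$, the contribution is
$$-(-1)^{(i-1)(p-i)}\,\Phi_i\times\Phi_{p-i}=-\Phi_i\Phi_{p-i}.$$
Here we used that $D_{u_0}D_{u_1}=0$ when the lengths do not add. This gives the second sum in (13).

*Step 4. The case $e=1$.* Here $u=u_0$ covers $w$ in the Bruhat order. So $u=ws_\beta$, with $\beta>0$ and $u\beta<0$. The corresponding Richardson variety is the $T$-stable curve joining $w$ to $u$. Thus $\overline{\mathcal B}_w$ meets the slice $U_u\bar u$ in the line $\bar u\,x_{-\beta}(z)$.

By transversality, the closure of $Y_w$ is smooth along $Y_u$, with uniformizer $z$. The identity
$$x_{-\beta}(z)=x_\beta(1/z)\,\bar s_\beta\,\beta^\vee(z)\,x_\beta(1/z)$$
gives $h(\mu)=\beta^\vee(z)h_0$ up to a sign. The residue is therefore
$$(-1)^{p-1}\big[Y_u,\ \sigma\cdot D_w\iota_{\beta^\vee}E(h(\mu))\big].$$
Multiply by $(-1)^p$ and sum over $w$, using Lemma 5.1. The result is $[Y_u,\sigma\cdot[\kappa,D_u]E(h(\mu))]$.

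Moving $\kappa$ past $\sigma$ and the simplicial degree produces the sign $(-1)^{(p-1)+p}=-1$. Since $\kappa$ commutes with $E$, the sum over $u$ is $-[\kappa,\Phi_p]$. This proves (13).

*Step 5. The outer faces.* Let $\Phi=\sum\Phi_p$, and let $\delta'$ be the alternating sum of the inner faces. The full simplicial coboundary is $\delta=\delta'+[\mathbf 1,\,\cdot\,]$, and $\delta'\mathbf 1=-\mathbf 1^2$. Hence $\delta\tau+\tau^2=\delta'\Phi+\Phi^2$. So (13) says that $\mathbf d\tau+[\kappa,\tau]+\tau^2=0$, which is the last assertion. ∎

## 6. Proof of Theorems 2.1 and 2.2

**1. The cocycle property.** Work on $B\mathcal C_\bullet$, and put $\nabla=\mathbf d+\kappa$. As operators on $A\otimes V$, we have
$$\nabla\tau+\tau\nabla+\tau^2=0,\qquad\nabla\eta+\eta\nabla=1-\varepsilon,\qquad\tau\varepsilon=0 .$$
It follows that
$$(\nabla+\tau)(1+\tau\eta)=\nabla+\tau-\tau\nabla\eta=(1+\tau\eta)\nabla .$$
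The operator $1+\tau\eta$ is invertible, because $\tau\eta$ lowers the weight in $V$.

All contractions kill $P$. Since $P$ is invariant, $D_wP=0$ for $w\ne1$. Thus $(\nabla+\tau)P=0$, and hence $\nabla(1+\tau\eta)^{-1}P=0$. Now apply $\varepsilon$. Since $\varepsilon\nabla=\mathbf d\varepsilon$ and $C_P=(-1)^n\varepsilon(1+\tau\eta)^{-1}P$, we get $\mathbf dC_P=0$. This proves Theorem 2.1(1).

**2. Restriction to the torus.** On $BT_\bullet\subset B\mathcal C_\bullet$, the variety $Y_w$ is empty for $w\ne1$. The map $\mathrm{Nm}$ kills $\Phi_p$ for $p>1$, since $Y_1$ then has positive relative dimension. So $\mathrm{Nm}\,\tau$ is the $1$-cochain $E(h)-1$.

The $j$-th term of (7) now lies in $\overline K_n(\mathbb Q(T^j))$, which has total degree $n+j$. Only $j=n$ contributes, and each factor $\tau$ then acts through $\sum[\chi_i]\iota_i$. For $i_1\le\dots\le i_n$, the monomial $\chi_{i_1}\cdots\chi_{i_n}$ is sent to $[\chi_{i_n}]\cdots[\chi_{i_1}]$. So $\mathrm{Nm}\,C_P$ represents $P$ on this copy of $BT_\bullet$.

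The element $1\in\operatorname{Mor}(0,1)$ gives a simplicial homotopy between this inclusion and the composite $BT_\bullet\to BG_\bullet\to B\mathcal C_\bullet$. The two maps therefore agree on sheaf cohomology. This proves Theorem 2.1(2).

**3. Comparison with motivic cohomology.** Filter $\mathcal Z_{\mathbb Q}(BG_\bullet;n)$ by the sum of the simplicial degree and the codimension of the point $s$. This filtration is complete. By Lemma 4.3, the $E_2$ page consists of the groups $H^i(BG_\bullet,M_n^d)$, in total degree $n+i-d$.

In degree $2n$ we have $i=n+d$. By (2), these groups vanish for $d>0$. Suppose that $\mathrm{Nm}$ kills the class of a degree $2n$ cocycle. We can then push the cocycle into arbitrarily high filtration by subtracting coboundaries. The corrections have increasing filtration, so their sum converges. Hence $\mathrm{Nm}$ is injective in the sequence
$$H^{2n}(BG_\bullet,\mathbb Q(n))\xrightarrow{\ \mathrm{cl}\ }H^{2n}\big(\mathcal Z_{\mathbb Q}(BG_\bullet;n)\big)\xrightarrow{\ \mathrm{Nm}\ }H^n(BG_\bullet,K^M_n\otimes\mathbb Q).$$

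By (1) and (2), the composite is the identity of $(S^nX)^W\otimes\mathbb Q$. So both maps are isomorphisms, and paragraph 2 gives $\mathrm{cl}(c_P)=[C_P]$.

Finally, the norm of any integral cocycle restricts to an element of $H^n(BT_\bullet,\overline K_n)=S^nX$. So no class outside $(S^nX)^W$ has an integral representative. Theorem 2.1 is proved. ∎

**4. The factor $2$.** Theorem 2.2(1) follows by applying the doubling map $\overline K_*\to K_*^M$.

For part 2, note that $P$ contains one factor from each pair of opposite spin weights. So $W$ acts on $P$ by a sign character. The reflections $x_2\mapsto-x_2$ and $x_2\leftrightarrow x_3$ fix $P$, and every reflection is conjugate to one of them. Hence $P$ is invariant.

We use the following consequence of Quillen's theorem [Q, Theorem 4.6].

> Let $\Gamma$ be a central extension of a finite dimensional $\mathbb F_2$-vector space $\Gamma_0$ by $\{\pm1\}$, and let $q$ be the quadratic form on $\Gamma_0$ given by squaring. Let $\nu$ be the least codimension of a subspace on which $q$ vanishes. Then every class in $H^i(\Gamma,\mathbb F_2)$ with $i<2^\nu$ is inflated from $\Gamma_0$.

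Realize $G$ in the Clifford algebra with anticommuting generators $e_1,\dots,e_{11}$, where $e_i^2=1$ for $i\le6$ and $e_i^2=-1$ for $i>6$. Let $\Gamma\subset G(\mathbb Q)$ consist of the elements $\pm e_Ie_J$, where $I\subset\{1,\dots,6\}$ and $J\subset\{7,\dots,11\}$ have even cardinality. Then $\dim\Gamma_0=9$ and
$$q(I,J)=(|I|+|J|)/2\bmod2 .$$
The polar form is $|I\cap I'|+|J\cap J'|$. Its radical is spanned by $(\{1,\dots,6\},\varnothing)$, on which $q=1$. So a subspace on which $q$ vanishes embeds isotropically in a symplectic space of dimension $8$. It has dimension at most $4$, and $\nu\ge5$. Thus every class in $H^{16}(\Gamma,\mathbb F_2)$ restricts to zero on $\{\pm1\}$.

Suppose that a class in $H^{16}(BG_\bullet,K^M_{16})$ restricts to $P$. Restrict it to $\Gamma$, and apply the sign map $K^M_{16}(\mathbb Q)\to K^M_{16}(\mathbb R)/2=\mathbb F_2$. Every spin weight is nontrivial on the centre $\{\pm1\}\subset T$. So the resulting class restricts on $\{\pm1\}$ to the sixteenth power of the generator of $H^1(\{\pm1\},\mathbb F_2)$. This power is nonzero, a contradiction.

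The assertion about $\mathbb Z(16)$ follows from the map $\mathbb Z(n)\to K^M_n[-n]$. Theorem 2.2 is proved. ∎

## 7. Conclusion

**1. The Bloch complex in weight two.** For $n=2$, our construction yields a cocycle on $BG_\bullet$ in the complex of [GK], now for any split reductive $G$. Invert $2$, as is done for the components there.

Let $C^{(3)}$ be (8). Lift the component of $\mathrm{Nm}\,C_P$ on $G^2$ to an element $C^{(2)}\in\bigwedge^2\mathbb Q(G^2)^\times$. Its coboundary vanishes in $K_2$, so it is the Bloch differential of some $C^{(1)}\in B_2(\mathbb Q(G^3))$.

The coboundary of $C^{(1)}$ is killed by the Bloch differential. By Suslin [Su], the kernel of that differential does not change under purely transcendental extensions. So this coboundary is a constant $b$. There are five face maps $G^4\to G^3$, so the coboundary of $b$ is $b$. Therefore $(C^{(1)}-b,\,C^{(2)},\,C^{(3)})$ is a cocycle.

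**2. What is not claimed.** Our cocycles live on powers of $G$ and involve norms from finite extensions. They do not provide higher weight cluster coordinates on configurations of decorated flags.

We compare $\mathcal Z\otimes\mathbb Q$ with motivic cohomology only in the group $H^{2n}(BG_\bullet,\mathbb Q(n))$, which is all that Theorem 2.1 requires. We also do not construct cocycles in Bloch's integral cycle complex. By Theorem 2.2, these cannot exist for all $P$.

## References

[BD] Brylinski J.-L., Deligne P.: *Central extensions of reductive groups by $K_2$.* Publ. Math. IHÉS 94 (2001).

[Bo] Bolbachan V.: *On Goncharov's conjecture in next to Milnor degree.* arXiv:2404.06271. See also his preprint *Higher Chow groups and not necessarily admissible cycles.*

[BW] Benson D., Wood J.: *Integral invariants and cohomology of $B\mathrm{Spin}(n)$.* Topology 34 (1995).

[De] Demazure M.: *Invariants symétriques entiers des groupes de Weyl et torsion.* Invent. Math. 21 (1973).

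[Dé] Déglise F.: *Modules homotopiques.* Doc. Math. 16 (2011).

[EKLV] Esnault H., Kahn B., Levine M., Viehweg E.: *The Arason invariant and mod 2 algebraic cycles.* J. Amer. Math. Soc. 11 (1998).

[F] Feshbach M.: *The image of $H^*(BG,\mathbb Z)$ in $H^*(BT,\mathbb Z)$ for $G$ a compact Lie group with maximal torus $T$.* Topology 20 (1981).

[G93] Goncharov A.B.: *Explicit construction of characteristic classes.* Adv. Soviet Math. 16 (1993).

[GK] Goncharov A.B., Kislinskyi O.: *Cluster construction of the second motivic Chern class.* arXiv:2105.06426.

[GR] Goncharov A.B., Rudenko D.: *Motivic correlators, cluster varieties and Zagier's conjecture on $\zeta_F(4)$.* arXiv:1803.08585.

[HL] Harvey F.R., Lawson H.B.: *Finite volume flows and Morse theory.* Ann. of Math. 153 (2001).

[Ka] Karpenko N.: *On classifying spaces of spin groups.* Results Math. 77 (2022).

[KRS] Kupers A., Rudenko D., Sierra I.: *Mixed Tate motives over number fields.* arXiv:2608.26392.

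[Q] Quillen D.: *The mod 2 cohomology rings of extra-special 2-groups and the spinor groups.* Math. Ann. 194 (1971).

[R] Rost M.: *Chow groups with coefficients.* Doc. Math. 1 (1996).

[Sa] Safronov P.: *Gerbal central extensions of reductive groups by $K_3$.* arXiv:1407.4113.

[Su] Suslin A.A.: *$K_3$ of a field and the Bloch group.* Proc. Steklov Inst. Math. 183 (1991).

[SVW] Soergel W., Virk R., Wendt M.: *Equivariant motives and geometric representation theory.* arXiv:1809.05480.

[T] Totaro B.: *The torsion index of the spin groups*; *The torsion index of $E_8$ and other groups.* Duke Math. J. 129 (2005).
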